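\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=2cm]{geometry}
\usepackage{enumitem}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\title{Leaves and the 3/5-bound in the domination game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Versteegen proved that the game domination number of an isolate-free graph on $n$ vertices is at most $3n/5$. We show that if the graph has $\ell$ leaves and no component is a five-cycle, then $(3n-10\ell)/330$ can be subtracted from this bound. Thus such a graph can be close to extremal only if at least about $3/10$ of its vertices are leaves. The proof does not use the $3/5$-bound and contains a shorter proof of it. We also construct a new infinite family of graphs that attain the $3/5$-bound, which answers two questions of Versteegen.
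\end{abstract}

\maketitle

\section{Introduction}

In the \emph{domination game} of Bre\v{s}ar, Klav\v{z}ar and Rall \cite{BKR}, Dominator and Staller take turns playing vertices of a graph $G$. A played vertex dominates itself and its neighbors, every move has to dominate something new, and play stops when all vertices are dominated. Dominator minimizes the number of moves and Staller maximizes it. The length under optimal play is denoted by $\gamma_g(G)$ if Dominator begins and by $\gamma_g'(G)$ if Staller does.

Kinnersley, West and Zamani \cite{KWZ} conjectured that $\gamma_g(G)\le 3n/5$ for every isolate-free graph of order $n$. After the bounds $2n/3$ \cite{B2,HK} and $5n/8$ \cite{B3}, the conjecture was proved by Versteegen \cite{V}. Apart from examples with a component $C_5$, all known extremal graphs have $2n/5$ leaves. At the other end of the range, Portier and Versteegen \cite{PV} showed that graphs of minimum degree at least $2$ satisfy $\gamma_g(G)\le(10n+1)/17$. This raises the question of how many leaves a graph needs in order to come close to $3n/5$. Our main result strengthens Versteegen's theorem as follows.

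\begin{theorem}\label{thm:main}
Let $G$ be an isolate-free graph with $n$ vertices, $\ell$ leaves and $c$ components isomorphic to $C_5$. Then
\[
\gamma_g(G)\le\frac35\,n-\frac1{330}\max\{0,\;3n-10\ell-15c\}.
\]
\end{theorem}

For $\ell=0$ the bound of \cite{PV} has a better constant. The point of Theorem~\ref{thm:main} is its range: the gain is linear as long as $\ell/n$ stays away from $3/10$. This threshold cannot be raised above $2/5$, and we do not know whether $2/5$ is the truth.

\begin{corollary}
If an isolate-free graph $G$ of order $n$ has no component $C_5$ and $\gamma_g(G)\ge(3/5-\delta)n$, then $G$ has at least $(3/10-33\delta)n$ leaves.
\end{corollary}

Our second result concerns equality. Call a rooted tree a \emph{branch} if each of its vertices has zero or three successors. A \emph{wing} is obtained by joining a new vertex, the \emph{center}, to the roots of two branches and then attaching a leaf to every vertex without successors. Let $\mathcal C$ be the class of graphs obtained from disjoint wings by adding edges between centers. These graphs attain the $3/5$-bound, as shown by Henning and L\"owenstein \cite{HL} for trees and observed in general in \cite{V}.

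Versteegen \cite{V} suggested that there may be essentially no other extremal graphs and asked two questions. Are there arbitrarily large connected extremal graphs outside $\mathcal C$? Is there a graph outside $\mathcal C$ such that any number of disjoint copies of it is extremal? The answer to both is yes. If both branches of a wing have more than one vertex, a \emph{chord} of the wing is a new edge between a neighbor of a leaf in one branch and a neighbor of a leaf in the other.

\begin{theorem}\label{thm:chords}
If $G$ is obtained from a graph of order $n$ in $\mathcal C$ by adding at most one chord to each wing, then $\gamma_g(G)=3n/5$.
\end{theorem}

In a graph of $\mathcal C$ every neighbor of a leaf has degree $2$, so a graph with a chord does not lie in $\mathcal C$. Such graphs are closed under disjoint unions and include arbitrarily large connected ones. The smallest has $15$ vertices: take a cycle $rdabd'$, attach a leaf to each of $a$ and $b$, and attach two paths of length two to each of $d$ and $d'$.

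\section{Preliminaries}

\subsection{Terminology}
We write D for Dominator and S for Staller. Undominated vertices are \emph{white}. From now on a \emph{leaf} is a vertex of degree one in a component with at least three vertices, which can only decrease $\ell$. The neighbor of a leaf is a \emph{parent}. The neighbors of a parent that are not leaves are its \emph{uncles}, and they may be parents themselves. A parent is \emph{dependent} if it has exactly one leaf and exactly one uncle. Note that the leaves of a white parent are white.

\subsection{Reductions}
As in \cite{V}, we allow S to pass and D to play any vertex. Passes do not count as moves. For $W\subseteq V(G)$, let $f(W)$ and $f'(W)$ be the optimal lengths of this game when exactly the vertices of $W$ are white and D or S, respectively, is to move. Since D can pretend that dominated vertices are still white, both functions are monotone in $W$. Moreover, $\gamma_g(G)\le f(V(G))$ and $\gamma_g'(G)\le f'(V(G))$.

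\begin{lemma}\label{lem:sum}
For all $W,T\subseteq V(G)$ we have
\[
f(W\cup T)\le f(W)+f'(T)\qquad\text{and}\qquad f'(W\cup T)\le f'(W)+f'(T).
\]
If $T$ is the vertex set of a five-cycle, then $f'(T)\le3$. If $T$ is the vertex set of a four-cycle or consists of at most three vertices of a five-cycle, then $f'(T)\le2$.
\end{lemma}

\begin{proof}
D imagines separate games on $W$ and $T$. He records each move of S in one game in which it is legal and answers there. If that game has just ended, or if S passes, he imagines a pass in an unfinished game. For the last two claims, note that a single vertex dominates any proper subset of a four-cycle, any two vertices of a five-cycle, and any three consecutive vertices of a five-cycle.
\end{proof}

Fix $\eta$ with $0\le\eta\le2/13$ and put $m=10+\eta$.

\begin{proposition}\label{prop:main}
If $G$ is isolate-free, has $n$ vertices and $\ell$ leaves, and has no component $C_5$, then
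\[
m\,f(V(G))\le 6n+2\eta\ell\qquad\text{and}\qquad m\,f'(V(G))\le 6n+2\eta\ell+4+\eta .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Proposition~\ref{prop:main}]
By Lemma~\ref{lem:sum}, each component $C_5$ adds at most three moves, so it suffices to bound $f(V(G))$ when $c=0$. The choice $\eta=0$ gives $3n/5$, and $\eta=2/13$ gives $13n/22+\ell/33=3n/5-(3n-10\ell)/330$.
\end{proof}

The following reduction is taken from \cite{V}. We include the proof because we have to keep track of the leaves.

\begin{lemma}\label{lem:reduce}
It suffices to prove Proposition~\ref{prop:main} for graphs without isolated edges in which no vertex is adjacent to three dependent parents.
\end{lemma}

\begin{proof}
An isolated edge adds at most one move, and $m\le12$. Suppose that $u$ is adjacent to dependent parents $x_1,x_2,x_3$. Form $G'$ by deleting them and their leaves and attaching a new vertex $v$ to $u$. This lowers $n$ by $5$ and $\ell$ by at least $2$, hence $6n+2\eta\ell$ by at least $3m$. It remains to see that D needs at most three more moves on $G$ than on $G'$.

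He follows an optimal strategy for $G'$, in which he can always play $u$ instead of $v$. The first time S plays one of the six deleted vertices, say $x_1$ or its leaf, he inserts the reply $x_2$. Then $u$ is dominated, so S can play at most one more deleted vertex, and D treats that move as a pass. All her other moves are legal in $G'$. When the game on $G'$ ends, $u$ has been played, so only deleted leaves can still be white. Exactly three deleted vertices are played in total.
\end{proof}

\section{Core elements of the proof}

\subsection{Colors and points}
Let $G$ be as in Proposition~\ref{prop:main} and Lemma~\ref{lem:reduce}. We use the weighting method of Bujt\'as \cite{B1,B2}, with a palette adapted from \cite{V}. Each vertex is worth the following number of points, where $b=3+3\eta/2$.
\begin{center}
\begin{tabular}{c|c|c|c|c|c|c|c}
white leaf & other white & grey & yellow & green & orange & blue & red\\ \hline
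$6+2\eta$ & $6$ & $6$ & $5$ & $4$ & $4-\eta$ & $b$ & $0$
\end{tabular}
\end{center}
Two rules override all later coloring instructions. A dominated vertex without white neighbors is red. A dominated parent whose only white neighbor is a leaf is orange, so that the two together are worth $m$.

A move \emph{earns} the amount by which it lowers the total number of points. This total starts at $6n+2\eta\ell$, so we need to earn $m$ points per move on average.

\subsection{An overview of the phases}
There are six phases, each beginning when D is to move. In Phases 1--5, each move of D earns at least $14+2\eta$ points and each move of S at least $6$. This is enough whether or not S passes. If S starts, we color her first move as in Phase 1, which accounts for the term $m-6=4+\eta$ in Proposition~\ref{prop:main}. For Phase 6 we show that the remaining points pay for all remaining moves.

The main new ingredient is Phase 2, where a single system of ownership replaces five of the opening phases of \cite{V}. Phases 3--5 are close to Phases 5, 7 and 8 there. Phase 6 combines ideas from the endgames of \cite{PV,V} with a new local count.

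\section{The phases in detail}

\subsection*{Phase 1}
Newly dominated vertices become grey, so every move earns at least $6$ points. While some parent has two white leaves, D plays it and earns at least $18$. Afterwards no parent has two white leaves, and every white parent has exactly one leaf and at least one uncle.

\subsection*{Phase 2}
A \emph{private parent} of a white vertex $u$ is a white parent whose only white uncle is $u$. During this phase, every green vertex \emph{owns} one or two adjacent white parents. An owned parent has no white uncle and only one owner.

Unless stated otherwise, newly dominated vertices become grey. When an owned parent is dominated, its owner turns grey and ceases to own anything. This costs $2$ points, which are covered by the owned parent, as it turns orange or red. Playing a green vertex earns $4$ points from the vertex and at least $2$ from a parent it owns. Hence every move earns at least $6$.

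D uses the first available move from the following list, in which $u$ is a white vertex that is not a parent.
\begin{enumerate}[label=\textbf{(M\arabic*)}]
\item Any move that earns at least $14+2\eta$ points under the above rules.
\item If $u$ has exactly two private parents, both dependent, play one of them. We call $u$ an \emph{anchor}.
\item If $u$ has a private parent $q$, is adjacent to a white parent $p\ne q$, and has no private parent outside $\{p,q\}$, play $p$.
\item If $u$ has exactly three private parents, play the one specified in Observation~\ref{obs:root}. We call $u$ a \emph{root}.
\end{enumerate}
In (M2)--(M4), the vertex $u$ becomes green and owns those of its private parents that were not played. The move therefore earns at least $(12+2\eta)+2$ points. The names anchor and root are kept for the rest of the game. The phase ends when none of the four moves is available.

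\begin{observation}\label{obs:root}
In \textup{(M4)}, D can play so that the parents $z,z'$ owned by $u$ satisfy one of the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each of $z$ and $z'$ has an uncle that is not a root.
\item Some root other than $u$ is adjacent to both $z$ and $z'$.
\item One of $z$ and $z'$ has an uncle that is grey or an anchor.
\end{enumerate}
\end{observation}

\begin{proof}
Suppose that a vertex which was a private parent of $u$ earlier in this phase has been dominated. It is grey, and it turns orange or red when D plays a present private parent of $u$. This would be a move (M1). Hence all earlier private parents of $u$ are among the present three.

Suppose that two of the three are dependent. The third one, $z'$, is not, by Lemma~\ref{lem:reduce}. As long as $z'$ had a white uncle other than $u$, the move (M2) was available at $u$. So the other uncles of $z'$ are grey or anchors, and D obtains (iii) by playing a dependent parent.

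Suppose now that at most one is dependent. Call a private parent of $u$ \emph{critical} if it is not dependent and all its other uncles are roots. A critical parent became private through a move (M4). Just before that move, $u$ had at most two private parents, and since (M3) was not available, it had none. It follows that all critical parents became private through the same move and are adjacent to the root it created. It also follows that there is no critical parent if there is a dependent one. If there is a dependent parent, D plays it and obtains (i). Otherwise he leaves two parents that are both non-critical or both critical, and obtains (i) or (ii).
\end{proof}

\begin{observation}\label{obs:types}
At the end of Phase 2, every white parent has
\begin{enumerate}[label=\textup{(\alph*)}]
\item a grey uncle, or
\item an owner, or
\item two white uncles, or
\item an uncle that is not a parent and is adjacent to no other white parent.
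\end{enumerate}
\end{observation}

\begin{proof}
If all uncles of a white parent $z$ are green, then $z$ was a private parent of the one that was dominated last, and that uncle owns it. It remains to consider the case that $z$ is a private parent of some $u$. Playing $u$ earns $2+\eta$ points for each of its private parents. As (M1) is not available, $u$ is not a parent and has at most three private parents. As (M3) and (M4) are not available either, (d) holds.
\end{proof}

\subsection*{Phase 3}
Newly dominated vertices now become yellow, and owners still turn grey as in Phase 2. A yellow vertex is not adjacent to an owned parent, so playing it earns at least $5+1$ points. All other moves earn at least $6$ as before.

If a white parent has two white uncles, D plays it and earns at least $(12+2\eta)+2$. Failing that, if two white parents are adjacent, he plays one of them. The other turns orange, so this earns at least $14+3\eta$.

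At the end of the phase no two white parents are adjacent. No parent has been colored green so far. Consequently, from now on,
\begin{equation}\label{eq:yellow}
\text{a parent that is adjacent to a white parent is yellow or grey.}
\end{equation}

\subsection*{Phase 4}
Newly dominated vertices become green, without owning anything. From now on owners no longer turn grey, with one exception.
\begin{enumerate}[label=\textbf{(R)}]
\item If the parent owned by a green anchor, or its leaf, is played and the anchor is still adjacent to at least three white parents, then the anchor turns grey.
\end{enumerate}
Such a move still earns at least $10$ points, and every other move earns at least $6$. Since the parent owned by an anchor is dependent, (R) ensures that
\begin{equation}\label{eq:anchor}
\text{a green anchor adjacent to at least three white parents owns one of them.}
\end{equation}
While some white parent has a white uncle, D plays that parent and earns at least $14+2\eta$.

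\subsection*{Phase 5}
A white vertex is \emph{inner} if it is neither a leaf nor a parent. By now, all white neighbors of an inner vertex are inner. For the rest of the game, a dominated vertex that is not adjacent to a white parent is orange if it has a white leaf and blue otherwise, unless it is red. Every move earns at least $6$ points, since playing a blue vertex earns at least $b+(6-b)$.

While some white vertex has three white neighbors, D plays it. This earns at least $6+3(6-b)=15-9\eta/2$, which is at least $14+2\eta$ because $\eta\le2/13$.

\subsection*{Phase 6}
The inner vertices now induce a disjoint union of cycles and paths. We call such a path a \emph{single}, a \emph{double} or a \emph{long path} if it has one, two or more vertices, respectively. A white leaf is \emph{loose} if its parent is dominated. A dominated vertex is a \emph{tip} (on $v$) if it has exactly one white neighbor (namely $v$), and a \emph{link} if it has at least two. We change the points as follows.
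\begin{itemize}
\item A single is worth $m$, $8$ or $6$ if it is adjacent to no link, one link or more links, respectively. Tips on singles are worth $0$.
\item A tip on an end of a double or of a long path is worth $2+\eta$.
\end{itemize}
A single has at least two neighbors, each worth at least $b$ so far, so the total does not increase.

By a \emph{position} we mean a set $W$ of vertices that are white at the start of this phase and contains the leaf of each of its parents, together with a coloring. The set $W$ is white, each uncle of a white parent has its color from the start of the phase or is grey, \eqref{eq:anchor} holds, and all other vertices are colored as in Phase 5. Making a move leads to another position, and so does \emph{removing} inner components from $W$.

We evaluate a move by dominating the vertices concerned one at a time, in any order that puts a white parent before its leaf. Rule (R) is applied at the end.

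\begin{lemma}\label{lem:step}
Dominating one vertex $v$ earns at least the following.
\begin{center}
\begin{tabular}{l|c|c|c|c|c}
$v$ & parent & loose leaf & single & in a double & other inner\\ \hline
in general & $2+\eta$ & $6+2\eta$ & its worth & $4$ & $6-b$\\
with a tip on $v$ & $6+\eta$ & $m$ & its worth & $6+\eta$ & $6$
\end{tabular}
\end{center}
If $v$ lies in a double whose other vertex is left with two or more links, $2$ more points are earned. If a link worth $w$ becomes a tip on a single or double not containing $v$, at least $w-2-\eta\ge1+\eta/2$ more points are earned.
\end{lemma}

\begin{proof}
Vertices that were dominated before do not gain worth. An old single gains at most $2+\eta$ for each link it loses, and that link drops to $0$. This proves the last claim, and it remains to consider the component of $v$. The first three columns are immediate.

Let $uv$ be a double. Then $v$ drops to $0$, and $u$ has another neighbor $y$. If $u$ keeps a link, it is worth at most $8$, and only $6$ if it keeps two. Otherwise $u$ is worth $m$ and $y$ drops by at least $2+\eta$. In both cases at least $4$ points are earned, and a tip on $v$ adds $2+\eta$.

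In the last column, $v$ drops to $2+\eta$ if it is an end and to $b$ otherwise, and a tip on $v$ was worth the same amount. If a neighbor of $v$ becomes a single, then $v$ is a link of it. So its worth rises by at most $2$, and only if another of its neighbors drops to $0$.
\end{proof}

The played vertex is a tip in the last step, unless it is the only vertex that gets dominated. So every move earns at least $6$ points, and a move that dominates two or more vertices earns at least $8$.

For a position $X$ with white set $W$ and $\Phi$ points in total, put
\[
\rho(X)=\Phi-mf(W),\qquad \sigma(X)=\Phi+4+\eta-mf'(W).
\]
We have to prove that $\rho(X)\ge0$. If a move earns $e$ points and leads to $Y$, we call $e+\sigma(Y)$ its \emph{value} and $e-6+\rho(Y)$ its \emph{surplus}. Then $\rho(X)$ is at least the value of any move minus $14+2\eta$. Also, $\sigma(X)$ is the minimum of all surpluses and of $4+\eta+\rho(X)$, the last term coming from a pass.

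Let $X$ be a position with $\rho(X)<0$ and as few white vertices as possible. In all smaller positions $\rho,\sigma\ge0$, and a move that dominates two or more vertices has surplus at least $2$. Call a move \emph{good} if its value is at least $14+2\eta$. There is no good move in $X$. In particular, no move in $X$ earns $14+2\eta$ points. We shall also use the following consequence of Lemma~\ref{lem:sum}: if removing a non-empty union $T$ of inner components from $X$, or from a smaller position, earns $e$ points, then in that position
\begin{equation}\label{eq:remove}
\rho,\sigma\ge e-mf'(T).
\end{equation}

Playing a vertex on a cycle of length at least five earns at least $18-2(2+\eta)=14-2\eta$ points and leaves a path with tips on both ends. We call the following white components \emph{prizes}:
\begin{itemize}
\item a parent and its leaf, with a tip on the parent;
\item a double with tips on both ends;
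\item a long path with a tip on an end;
\item a five-cycle with a tip on it.
\end{itemize}
Each prize offers a move that earns at least $16+2\eta$. In a long path this is the second vertex, and in the other cases it is a vertex with a tip. So in positions smaller than $X$, one prize gives $\rho\ge2$ and two prizes give $\sigma\ge2$. There is no prize in $X$.

The next four observations all concern $X$.

\begin{observation}
There is no long path, and every inner cycle has length five.
\end{observation}

\begin{proof}
Playing the second vertex of a long path, or a vertex of a triangle, earns at least $18-b\ge14+2\eta$. A four-cycle is excluded by \eqref{eq:remove}, since $24\ge2m$.

On a cycle of length at least six, let D play any vertex. This leaves a long path $P$ with tips on both ends. A reply that dominates only one vertex leaves a prize, unless it cuts $P$ into two pieces of at most two vertices each, joined by a new link. In that case D can earn at least $12+b$ by playing in a piece that is a double, or by playing the link if both are singles. Hence $\sigma\ge1-\eta/2\ge4\eta$ after his first move, which is therefore good.
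\end{proof}

A \emph{fork} is a link whose white neighbors are two parents and one inner vertex.

\begin{observation}\label{obs:five}
Every dominated neighbor $y$ of an inner cycle $C$ is a fork, and playing $y$ does not create two prizes outside $C$.
\end{observation}

\begin{proof}
By \eqref{eq:remove}, removing $C$ earns less than $30+3\eta$. So $y$ has a white neighbor outside $C$, and if it has only one, that neighbor is not a single or in a double.

If $y$ has two or more neighbors on $C$, then playing $y$ and removing the rest of $C$ earns at least $36$. By \eqref{eq:remove}, the move $y$ has value at least $36-2m\ge14+2\eta$. Hence $y$ has exactly one neighbor $v$ on $C$. If its only other white neighbor is a parent or lies on another cycle, then playing $v$ creates two prizes and is good.

Playing $y$ turns $C$ into a path $B$ on four vertices whose ends are joined by the link $v$. Consider any smaller position containing $B$ in this form. Playing the second vertex of $B$ earns at least $24+b-m$, so $\rho\ge b-3\eta$. Moreover, every move that dominates a vertex of $B$ has surplus at least $b$, as the following cases show.
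\begin{itemize}
\item If it dominates just an end of $B$, then D can earn $22$ next.
\item If it dominates just an interior vertex of $B$, then removing the other three earns at least $18+2b$, and \eqref{eq:remove} gives $\rho\ge4+\eta$.
\item If it dominates two vertices of $B$, then it earns at least $12-b$. It leaves a prize or two singles with a common link, so D can earn $12+b$ next. The surplus is at least $4-2\eta\ge b$.
\item If it dominates more vertices of $B$, then the surplus is at least $2(6-b)\ge b$.
\end{itemize}
Thus $\sigma\ge b-3\eta$. If in addition there are two prizes outside $B$, then $\sigma\ge b$. Indeed, a reply outside $B$ either dominates two vertices or leaves one of these prizes for D, so its surplus is at least $2+b-3\eta$.

If $y$ is not a fork, then apart from $v$ it is adjacent to a loose leaf, or to three white parents, or to two white vertices one of which is inner. In each case playing $y$ earns at least $18-2b$, so its value is at least $18-b-3\eta=15-9\eta/2\ge14+2\eta$. If $y$ is a fork, playing it earns at least $14+2\eta-b$, and two prizes outside $C$ would make it good.
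\end{proof}

\begin{observation}\label{obs:inner}
No single is adjacent to a link. Every dominated neighbor of a double is a fork or has exactly two white neighbors, both in doubles. Every double is adjacent to a fork.
\end{observation}

\begin{proof}
Let $y$ be a link adjacent to a single $s$. Playing $y$ earns at least $18-b$ if $y$ has two further white neighbors, and at least $12+b$ if it is adjacent to another single or a loose leaf. By Observation~\ref{obs:five}, $y$ therefore has exactly one further white neighbor $z$, which is a parent or lies in a double.

Suppose that $s$ has two or more links. If $z$ is a parent, playing it earns at least $12+2\eta+4-2$. So all links of $s$ lead to doubles. Then playing $y$, with $s$ dominated first, earns at least $6+2(1+\eta/2)+(6+\eta)=14+2\eta$. Hence no single has two links.

We next list some moves for which Lemma~\ref{lem:step} gives at least $14+\eta$ points. None of them dominates a vertex of a cycle. If such a move creates a single with two or more links, the estimate rises by $2$. If it creates a tip on a cycle, then a fork has turned blue and the estimate rises by $4-b\ge\eta$. If it does neither, every reply earns at least $6+\eta$. So each of these moves is good, and none of them exists:
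\begin{itemize}
\item a parent adjacent to a link whose only other white neighbor is a single or lies in a double;
\item a vertex of a double with a tip on it;
\item a link adjacent to a double and to a single or a loose leaf;
\item a link adjacent to both vertices of a double;
\item a link adjacent to two doubles and to a third white vertex;
\item a link adjacent to a double and to three white parents;
\item a vertex of a double with two links, each of which has exactly one other white neighbor, lying in another double.
\end{itemize}
Since both vertices of a double have a dominated neighbor, the observation follows.
\end{proof}

Call a link a \emph{bond} or a \emph{triple} if its white neighbors are exactly two or exactly three parents, respectively.

\begin{observation}\label{obs:final}
All inner vertices are singles without links. Every uncle of a white parent is a bond, a triple, or the parent of a loose leaf with just one further white neighbor. Every white parent is adjacent to exactly one bond.
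\end{observation}

\begin{proof}
The parent of a loose leaf has no inner neighbor, by the last two observations. It is not adjacent to two white parents either, since by \eqref{eq:yellow} playing it would earn at least $15+4\eta$. No vertex is adjacent to five white parents, since playing it would earn at least $14+5\eta$.

Let $p$ be a white parent that is not owned by a green anchor adjacent to four white parents. Then (R) does not apply when $p$ is played, so this move earns at least $12+2\eta$. Suppose that $p$ is adjacent to no bond. After the move, a reply that dominates only one vertex dominates a single without links or a loose leaf, so it earns $m$ or creates a prize. Suppose instead that $p$ is adjacent to two bonds. They become tips on parents, and a reply either leaves a prize or earns at least $10$. In both cases $\sigma\ge2$ and the move is good. So $p$ is adjacent to exactly one bond. The parents we have excepted are dependent and adjacent to no bond.

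Now let $y$ be a fork or a vertex adjacent to four white parents. At least two of the white parents adjacent to $y$ are adjacent to bonds. So playing $y$ either creates two prizes, or turns a bond red and thereby earns $4$ extra points. If $y$ is not adjacent to a cycle, the move earns at least $12+2\eta$ apart from this, and is good. If it is, the first alternative contradicts Observation~\ref{obs:five}, and in the second the move earns at least $18+2\eta-b$.

Hence there is no such $y$, and no parent was excepted. There is no double by Observation~\ref{obs:inner}. There is no inner cycle by Observation~\ref{obs:five}, because $G$ has no component $C_5$.
\end{proof}

We can now finish the proof. Suppose that $X$ has $k$ white parents, and $s$ singles and loose leaves. Let D play a white parent whenever there is one. At most $s+k$ moves dominate a single or a leaf. Any other move is a move of S that dominates a white parent, directly after D has played one, so there are at most $k/2$ such moves. Thus $f(W)\le s+3k/2$.

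Each single is worth $m$, and a loose leaf together with $4$ points from its parent (or $4-\eta$ if the parent is orange) is worth at least $m$. Since $(12+2\eta)+3\ge3m/2$, it suffices to distribute the remaining points of the uncles so that the white parents receive $3$ on average. Call a root \emph{full} if it is green and both parents it owns are white. We use the following rules.
\begin{itemize}
\item The parent of a loose leaf gives $2$ points if it is grey and $1$ if it is yellow. By \eqref{eq:yellow} there is no other case.
\item A grey bond gives $3$ points, and a grey triple gives $2$, to each adjacent white parent.
\item A full root gives $2$ points to each parent it owns.
\item Any other bond gives $3$ points to a white parent it owns and $1$ to the other. If it owns neither, it gives $2$ to each.
\item Any other triple gives $1$ point to each adjacent white parent, and $1$ more to a white parent it owns.
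\end{itemize}
Every uncle other than a full root gives at least $1$ to each adjacent white parent, and every white parent receives at least $1$ from its bond.

Let $z$ be a white parent. We go through the cases of Observation~\ref{obs:types}, of which (d) is excluded by Observation~\ref{obs:final}. If $z$ has a grey uncle, it receives at least $3$. This covers (a), and also (b) if the owner has turned grey. In case (c), $z$ has two uncles that own nothing. It receives at least $2+1$ if one of them is its bond, and at least $1+1+1$ otherwise. If $z$ has a green owner $u$, it receives at least $3$ unless $u$ is both a full root and a bond.

In this last case, $u$ gives $4$ points to the parents $z,z'$ it owns, and we use Observation~\ref{obs:root} to find $2$ more for them. In case (i) this is immediate. In case (ii), the other root is not full, as it would be adjacent to four white parents, so it gives at least $1$ to each. In case (iii), the uncle in question is not a bond, because $u$ is the bond of $z$ and $z'$. If it is grey, it gives $2$. Otherwise it is a green anchor and a triple. By \eqref{eq:anchor}, it owns a white parent. That parent is dependent and hence adjacent to no bond, contrary to Observation~\ref{obs:final}.

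Therefore $\Phi\ge m(s+3k/2)\ge mf(W)$, contradicting $\rho(X)<0$. This proves Proposition~\ref{prop:main}.

\section{New extremal graphs}

\begin{proof}[Proof of Theorem~\ref{thm:chords}]
Call a vertex a \emph{hub} if it is neither a leaf nor a parent. There are $n/5$ hubs and $2n/5$ leaves, and each leaf or its parent must be played. By Theorem~\ref{thm:main}, it suffices to show that S can ensure that every hub is played. Whenever D plays a leaf, she pretends that he has played its parent.

Root each wing at its center, and consider a wing whose center has been played. Each dominated successor of an unplayed hub counts as a \emph{defect} at that hub. A hub with at most two defects is a legal move. Joining each unplayed hub to those of its successors that are white hubs divides the unplayed hubs into rooted trees, which we call \emph{clusters}. The top vertex of a cluster is dominated. If the wing has a chord with two white ends, the clusters containing their predecessors are \emph{coupled}.

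Call a wing \emph{safe} if none of its vertices has been played, or if its center has been played, every cluster has at most one defect, and two coupled clusters have at most one defect between them. Moves in other wings can only dominate the center and do not affect safety. We show that, while unplayed hubs remain, S can play one and leave all wings safe.

Disregard the chord for a moment, and suppose that a vertex $v$ with predecessor $u$ is played. This adds at most one defect at $u$, at most one at the predecessor of $u$, and no others. Clusters can only split, and these two vertices end up in different clusters.

Now let $K$ be a cluster with at most two defects, and suppose that all other clusters have at most one. Let $z\in K$ be such that all defects of $K$ lie at or below $z$, with at most one in the subtree of any successor of $z$. If $K$ has no defect, let $z$ be its top vertex. We call playing $z$ a \emph{repair}. After a repair, each cluster has at most one defect, and no more than the cluster it came from. This is clear unless $z$ is the top of $K$ and has an unplayed predecessor $u$. In that case the only defect in the cluster of $u$ is at $u$, and it is separated from the new defect.

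Suppose that all wings are safe and D moves. If his move is the first in its wing and is not the center, S plays the center. This is legal because the root of the other branch is white. The result is the same as if the center had been played first, so the wing is safe.

If the center was played earlier, then D's move affects one old cluster or two coupled ones. Indeed, a chord end that is dominated while the other end is white has a played predecessor, so playing it affects only the other branch. Each resulting cluster gains at most one defect, so at most one cluster has two. If there is such a cluster, S repairs it at the lowest hub that has both defects at or below it. The old cluster already had a defect, so the condition on coupled clusters holds afterwards.

If no cluster has two defects, but two coupled clusters have one each, she repairs one of them at the lowest hub that has both its defect and its chord end at or below it. Afterwards this end is dominated, or the cluster of its predecessor has no defect. In all other cases every wing is still safe, and she plays an unplayed center or the top of a cluster.
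\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} gives no improvement when $\ell\ge3n/10$, whereas all graphs in Theorem~\ref{thm:chords} have exactly $2n/5$ leaves. We were not able to close this gap. Our estimates leave no room for a smaller weight on the leaves: the moves (M2)--(M4) and several moves in Observation~\ref{obs:inner} can earn exactly what is required.

\begin{question}
Is there an $\varepsilon>0$ such that every isolate-free graph with $n$ vertices, $\ell$ leaves and no component $C_5$ satisfies $\gamma_g(G)\le 3n/5-\varepsilon\,|2n-5\ell|$?
\end{question}

A classification of the extremal graphs also remains open. We do not claim that Theorem~\ref{thm:chords} lists all of them, but the following weaker form of the description suggested in \cite{V} may hold.

\begin{question}
Does every connected graph $G\ne C_5$ of order $n$ with $\gamma_g(G)=3n/5$ have a spanning subgraph whose components are wings?
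\end{question}

\end{document}
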